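\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{cla*}{Claim}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\ho}{\mathring{h}}
\newcommand{\Ao}{\mathring{A}}

\begin{document}
\title{Pinched ancient solutions of mean curvature flow\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Risa--Sinestrari and Lynch--Nguyen that closed, uniformly pinched ancient solutions of the mean curvature flow in Euclidean space, of any codimension, are shrinking spheres. The scalar maximum principle, applied once, replaces the integral estimates, volume bounds and blow-up arguments of the earlier proofs.
\end{abstract}

\section{Introduction}

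This paper concerns the mean curvature flow
\begin{equation}\label{MCF}
\frac{\partial\varphi}{\partial t}=H
\end{equation}
of closed $n$-dimensional submanifolds of $\mathbb{R}^{n+k}$, and in particular its \emph{ancient} solutions, which exist for all $t\in(-\infty,0)$. Such solutions appear when a singularity is magnified, and one would like to know which curvature conditions single out the simplest of them, the shrinking sphere.

For convex hypersurfaces, Huisken and Sinestrari \cite{HS15} showed that uniform pinching of the principal curvatures is such a condition; see also \cite{HH}. In higher codimension, convexity is replaced by a condition on the second fundamental form $h$ which goes back to Andrews and Baker \cite{AB}:
\begin{equation}\label{pinch}
|H|>0,\qquad |h|^2\le C_0|H|^2,\qquad\text{where }\ C_0<\min\Big\{\frac{4}{3n},\frac1{n-1}\Big\}.
\end{equation}
The minimum equals $\frac4{3n}$ for $n=2,3$ and $\frac1{n-1}$ for $n\ge4$. Risa and Sinestrari \cite[Theorem 2]{RS} obtained the following result.

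\begin{thm}\label{thmRS}
Let $n,k\ge2$. A closed ancient solution of \eqref{MCF} which satisfies \eqref{pinch} with a fixed $C_0$, and has $|h|$ bounded for $t<-1$, is a family of shrinking spheres.
\end{thm}

Independently, Lynch and Nguyen \cite{LN} proved this without the bound on $|h|$. Both proofs start from the $L^p$ estimates of \cite{AB}, which rest on a Poincar\'e-type inequality, and both then have to show that the volume grows at most polynomially as $t\to-\infty$. In \cite{RS} this comes from the Bishop--Gromov theorem and Hamilton's estimate on the change of distances. In \cite{LN} it comes from the Gauss--Bonnet theorem if $n=2$, and from a blow-up argument and the compactness theorem of Ni and Wu \cite{NW} if $n\ge3$. The recent classification results \cite{LNZ,Ru} treat larger classes of solutions, but use \cite{LN} as an ingredient.

Our purpose is to prove the theorem, also without the bound on $|h|$, by a pointwise computation. Let $\ho$ be the traceless part of $h$. The obstacle is visible already for hypersurfaces: the reaction terms in the equation for $|\ho|^2/|H|^2$ cancel, and the gradient terms give nothing where $\nabla h=0$. Since Huisken's work \cite{Hu}, the usual remedy has been to integrate Simons' identity. We add to $|\ho|^2$ a multiple of $|\nabla h|^2/W$ instead, where $W=\frac4{3n}|H|^2-|h|^2$. The equation for this quotient contains a good term in $|\nabla^2h|^2$, and commuting derivatives turns that term into the missing good term in $|\ho|^2$.

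The closest earlier argument is due to Baker \cite[Proposition 4.35]{B}. He combined $|\nabla h|^2$, $|\ho|^2$ and Simons' identity in the maximum principle to obtain exponential convergence of the normalised flow of convex hypersurfaces, at a stage where the curvature is already under control. Dividing $|\nabla h|^2$ by a pinching quantity, so as to gain a term in $|\nabla h|^4$, is a device from the gradient estimate of Huisken and Sinestrari \cite{HS09}, carried to higher codimension in \cite{LNs}. Deducing rigidity from a pointwise estimate that improves with the elapsed time follows Brendle, Huisken and Sinestrari \cite{BHS}; Lee, Naff and Zhu \cite{LNZ} did this for the part of $h$ orthogonal to $H$. What is new here, to our knowledge, is that these ideas combine into a closed differential inequality, \eqref{key} below, which controls all of $\ho$ with no prior bound on the curvature.

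Section 2 begins with the notation and the standard evolution equations, which are the only formulas we take from the literature on the flow. In \S2.1 we state the pointwise estimate and deduce the theorem from it. The estimate is proved in \S2.2.

\section{Pinched flows in arbitrary codimension}

Let $\varphi:M^n\times I\to\mathbb{R}^{n+k}$ be a smooth family of immersions solving \eqref{MCF}, with $M$ closed and connected, $n\ge2$ and $k\ge1$. We write $M_t=\varphi(M,t)$, $\ho=h-\frac1n g\otimes H$ and $\Box=\partial_t-\Delta$. The letters $c,C$ denote positive constants which depend only on $n,k,C_0$ and may change from line to line.

Given orthonormal bases $\{e_i\}$ and $\{\nu_\alpha\}$ of the tangent and normal spaces at a point, put $h_{ij}=h(e_i,e_j)$ and let $A_\alpha$ be the symmetric matrix with entries $h_{ij\alpha}=\langle h_{ij},\nu_\alpha\rangle$. As $H$ will never vanish, we can take $\nu_1=H/|H|$ and $A_1=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. These bases are never differentiated. The matrices $A_\alpha$ with $\alpha\ge2$ are traceless. Setting
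\[
r=2|A_1|^2,\qquad y=\sum_{\alpha\ge2}|A_\alpha|^2,\qquad \Ao_1=A_1-\frac{|H|}{n}\operatorname{Id},
\]
we have $|h|^2=|A_1|^2+y$ and $|\ho|^2=|\Ao_1|^2+y$.

The following formulas hold along any mean curvature flow in $\mathbb{R}^{n+k}$ with $H\neq0$, see \cite{AB}:
\begin{align}
\Box|H|^2&=-2|\nabla H|^2+r|H|^2,\label{evH}\\
\Box|h|^2&=-2|\nabla h|^2+2R_1,\qquad R_1=\sum_{\alpha,\beta}\Big(\langle A_\alpha,A_\beta\rangle^2+\big|[A_\alpha,A_\beta]\big|^2\Big),\label{evh}\\
\Box|\nabla h|^2&\le-2|\nabla^2h|^2+C|h|^2|\nabla h|^2.\label{evgrad}
\end{align}
The last one is obtained by differentiating $\nabla_th=\Delta h+h*h*h$; the commutators which arise all have the form $h*h*\nabla h$. We also use Huisken's inequality \cite{Hu,AB}
\begin{equation}\label{kato}
|\nabla H|^2\le\frac{n+2}{3}|\nabla h|^2.
\end{equation}
This is the Cauchy--Schwarz inequality for the totally symmetric tensor $\nabla h$ and the tensor $g_{ij}\nabla_lH+g_{jl}\nabla_iH+g_{li}\nabla_jH$: their inner product is $3|\nabla H|^2$, and the latter has squared norm $3(n+2)|\nabla H|^2$.

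\subsection{Rigidity of ancient solutions}

We prove Theorem \ref{thmRS} in the stronger form given in \cite{LN}.

\begin{thm}\label{main}
Let $n\ge2$, $k\ge1$, and let $M_t$ be a closed ancient solution of \eqref{MCF} which satisfies \eqref{pinch} with a fixed $C_0$. Then $M_t$ is a family of shrinking spheres.
\end{thm}

The theorem is the limiting case of an estimate on finite time intervals.

\begin{prop}\label{est}
There are $\Lambda>0$ and $\sigma\in(0,1)$, depending only on $n,k,C_0$, such that every closed solution of \eqref{MCF} satisfying \eqref{pinch} on $[T_0,T_1]$ obeys
\begin{equation}\label{estimate}
|\ho|^2+\frac{|\nabla h|^2}{|H|^2}\le\frac{\Lambda}{t-T_0}\Big(1+(t-T_0)|H|^2\Big)^{1-\sigma}\qquad\text{for }t\in(T_0,T_1].
\end{equation}
\end{prop}

To deduce Theorem \ref{main}, fix a point and a time, and let $T_0\to-\infty$. The right-hand side of \eqref{estimate} tends to zero, so $\ho\equiv0$. Each $M_t$ is thus closed and totally umbilical, that is, a round sphere in an affine $(n+1)$-plane. By uniqueness of the flow, these spheres shrink homothetically.

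\subsection{The pointwise estimate}

We work with the functions
\[
U=|\ho|^2,\qquad W=\frac4{3n}|H|^2-|h|^2=\frac1{3n}|H|^2-U,\qquad X=\frac{|\nabla h|^2}{W}.
\]
By \eqref{pinch}, $W$ is positive and
\begin{equation}\label{comp}
W\le|H|^2\le CW,\qquad U,\,y\le|h|^2\le CW,\qquad r\le LW,
\end{equation}
for some constant $L=L(n,C_0)>0$.

\begin{proof}[Proof of Proposition \ref{est}]
We will compare a combination of $X$ and $U$ with a barrier built from $W$, using the following two inequalities.

\begin{cla*}
There are $N\ge1$ and $\delta>0$, depending only on $n,k,C_0$, such that $V=X+NU$ satisfies
\begin{equation}\label{key}
\Box V\le rV-\delta V(V+W),\qquad\text{while}\qquad\Box W\ge rW.
\end{equation}
\end{cla*}

Assume the claim for the moment. Put $s=t-T_0$ and
\[
\psi=\frac{\Lambda}{s}(1+sW)^{1-\sigma},\qquad\sigma=\min\Big\{\frac12,\frac{\delta}{L}\Big\},\qquad\Lambda=\frac{L+2}{\delta}.
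\]
We have $\Box(1+sW)\ge rsW$, and $w\mapsto w^{1-\sigma}$ is increasing and concave. Using $r\le LW$ and then $\psi\ge\Lambda/s$, we find
\begin{align*}
\frac{\Box\psi}{\psi}&\ge-\frac1s+(1-\sigma)\frac{rsW}{1+sW}\ \ge\ r-\sigma r-\frac{r}{1+sW}-\frac1s\\
&\ge r-\sigma LW-\frac{L+1}{s}\ >\ r-\delta(W+\psi).
\end{align*}
Since $M$ is compact, $V<\psi$ for small $s>0$. If this inequality ever failed, then at a first point where $V=\psi$ we would have $\Box V\ge\Box\psi$. But at that point
\[
\Box V\le r\psi-\delta\psi(\psi+W)<\Box\psi.
\]
Hence $V<\psi$ on $(T_0,T_1]$. This gives \eqref{estimate}, because $W\le|H|^2$ and $N\ge1$.

We now prove the claim, in three steps.

\medskip\noindent\emph{Step 1: the evolution of $U$ and $W$.}
This step is a simplified form of the reaction estimate in \cite{AB}. Any two symmetric matrices $S,T$ satisfy
\[
\langle S,T\rangle^2+\big|[S,T]\big|^2\le2|S|^2|T|^2,
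\]
compare \cite{CCK}. Indeed, if $S$ is diagonal with entries $\mu_i$, the left-hand side equals $(\sum_i\mu_iT_{ii})^2+\sum_{i\ne j}(\mu_i-\mu_j)^2T_{ij}^2$. The first term is at most $|S|^2\sum_iT_{ii}^2$, and $(\mu_i-\mu_j)^2\le2|S|^2$.

In the terms of $R_1$ in which exactly one index equals $1$, we may replace $A_1$ by $\Ao_1$. Therefore $R_1\le|A_1|^4+4|\Ao_1|^2y+2y^2$. On the other hand, $|A_1|^2|h|^2=|A_1|^4+(|\Ao_1|^2+\frac1n|H|^2)y$. Subtracting,
\[
R_1-\frac r2|h|^2\le y\Big(3|\Ao_1|^2+2y-\frac1n|H|^2\Big)\le y\Big(3U-\frac1n|H|^2\Big)=-3Wy.
\]
If $0\le b\le\frac4{3n}$, then \eqref{kato} gives $b|\nabla H|^2\le\frac89|\nabla h|^2$, as $n\ge2$. So \eqref{evH} and \eqref{evh} yield
\[
\Box\big(|h|^2-b|H|^2\big)\le r\big(|h|^2-b|H|^2\big)-\frac29|\nabla h|^2-6Wy.
\]
The choices $b=\frac1n$ and $b=\frac4{3n}$ give
\begin{equation}\label{UW}
\Box U\le rU-\frac29WX-6Wy,\qquad\qquad\Box W\ge rW+\frac29WX.
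\end{equation}
In particular, the second inequality in \eqref{key} holds.

\medskip\noindent\emph{Step 2: second derivatives control $U$.}
Fix $i\ne j$; repeated indices are not summed here. Let $K_{ij}=\langle h_{ii},h_{jj}\rangle-|h_{ij}|^2$ be the sectional curvature of the plane spanned by $e_i,e_j$. We apply the Ricci identity to $h$. In the direction $\nu_1$, the tangential curvature contributes $(\lambda_j-\lambda_i)K_{ij}$ and the normal curvature contributes $(\lambda_i-\lambda_j)|h_{ij}|^2$. Thus
\[
\big\langle\nabla_i\nabla_jh_{ij}-\nabla_j\nabla_ih_{ij},\nu_1\big\rangle=(\lambda_j-\lambda_i)\Big(\lambda_i\lambda_j+\sum_{\alpha\ge2}\big(h_{ii\alpha}h_{jj\alpha}-2h_{ij\alpha}^2\big)\Big).
\]
The sum over $\alpha$ has absolute value at most $y$, so
\begin{equation}\label{simons}
|\lambda_i\lambda_j|\,|\lambda_i-\lambda_j|\le2|\nabla^2h|+2|h|y.
\end{equation}
Next, as in \cite{Ch}, apply the Cauchy--Schwarz inequality to the $n-1$ numbers $\lambda_i+\lambda_j$ and $\lambda_l$, $l\ne i,j$, whose sum is $|H|$. It gives
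\[
2\lambda_i\lambda_j\ge\frac{|H|^2}{n-1}-|A_1|^2\ge\Big(\frac1{n-1}-C_0\Big)|H|^2\ge cW.
\]
We insert this in \eqref{simons}, square, and sum over $i<j$. Since $nU=\sum_{i<j}(\lambda_i-\lambda_j)^2+ny$, and $|h|^2y^2\le CW^2y$ by \eqref{comp}, we obtain
\begin{equation}\label{hess}
W^2U\le C\big(|\nabla^2h|^2+W^2y\big).
\end{equation}

\medskip\noindent\emph{Step 3: the evolution of $X$.}
For any function $u$,
\[
\Box\frac uW=\frac{\Box u}{W}-\frac{u\,\Box W}{W^2}+\frac{2\langle\nabla u,\nabla W\rangle}{W^2}-\frac{2u|\nabla W|^2}{W^3}.
\]
Take $u=|\nabla h|^2$. The last two terms and the term $-2|\nabla^2h|^2/W$ coming from \eqref{evgrad} add up to $-2|E|^2/W$, where
\[
E=\nabla^2h-\nabla\log W\otimes\nabla h.
\]
By \eqref{comp} and the second inequality in \eqref{UW}, it follows that
\begin{equation}\label{evX}
\Box X\le CWX-\frac29X^2-\frac{2}{W}|E|^2.
\end{equation}
Now $|\nabla W|\le C|H||\nabla h|$, so $|\nabla\log W|^2\le CX$ and $|\nabla^2h|^2\le2|E|^2+CWX^2$. Hence \eqref{hess} implies, for a small enough $c$,
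\[
cWU\le\frac2W|E|^2+\frac19X^2+Wy,
\]
and \eqref{evX} becomes
\[
\Box X\le C_1WX+Wy-\frac19X^2-cWU,
\]
with $C_1=C_1(n,k,C_0)>0$. We add $N=\frac92(C_1+1)$ times the first inequality in \eqref{UW}, which absorbs both positive terms. As $rNU\le rV$, the result is
\[
\Box V\le rV-WX-\frac19X^2-cWU.
\]
Finally, $U\le CW$ gives $V(V+W)\le C(WX+X^2+WU)$. This proves \eqref{key}, and with it the proposition.
\end{proof}

\begin{rmk}
Proposition \ref{est} also applies near a singularity. Suppose a closed solution on $[0,T)$ satisfies \eqref{pinch} at $t=0$. The condition is preserved \cite{AB}, and $|H|^2\ge W\ge\min_{M_0}W>0$ by \eqref{UW}. So \eqref{estimate} gives
\[
|\ho|^2\le C'|H|^{2-2\sigma},\qquad|\nabla h|^2\le C'|H|^{4-2\sigma}\qquad\text{on }[0,T),
\]
with $C'$ depending on the initial datum. The first bound is the pinching estimate that is proved in \cite{AB} by Stampacchia iteration.
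\end{rmk}

\begin{rmk}
The quadratic form of the pinching is used to make $W$ a supersolution with a good gradient term. The argument as it stands does not cover hypersurfaces that only satisfy $\lambda_i\ge\varepsilon|H|$ with a small $\varepsilon$, as in \cite{HS15}. Nor does it address the flows in the sphere and the nonlinear flows which are also studied in \cite{RS}.
\end{rmk}

\end{document}
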